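# A short proof of the Fujishima–Ishige theorem on initial traces for a semilinear parabolic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujishima and Ishige proved that every nonnegative solution of $u_t=D_1\Delta u+v^p$, $v_t=D_2\Delta v+u^q$, $pq>1$, has an initial trace, and they obtained sharp bounds on that trace in six ranges of exponents. We give a short, self-contained proof of all three of their theorems, including the cases $p<1$ and $D_1\ne D_2$ and the critical logarithmic bounds. Taking infima over a truncated paraboloid reduces the system to two inequalities between monotone functions of time. One elementary lemma then gives every estimate.

## 1. The theorem and earlier work

Let $N\ge1$, $D_1,D_2>0$, $0<T\le\infty$, and let $p,q>0$ satisfy $pq>1$. We consider

$$
\partial_tu=D_1\Delta u+v^p,\qquad \partial_tv=D_2\Delta v+u^q\qquad\text{in } Q=\mathbb R^N\times(0,T).
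$$

Put

$$
n=\frac N2,\qquad \alpha=\frac{p+1}{pq-1},\qquad \beta=\frac{q+1}{pq-1}.
$$

Let $S(t)$ denote convolution with $G(x,t)=(4\pi t)^{-n}e^{-|x|^2/4t}$. All measures are nonnegative. The letters $c,C$ denote positive constants depending only on $N,D_1,D_2,p,q$.

We use the definitions of [7]. Let $u,v\ge0$ be measurable and finite a.e. in $Q$. The pair $(u,v)$ is a *solution* if, for a.e. $\tau\in(0,T)$,

$$
\begin{aligned}
u(t)&=S(D_1(t-\tau))u(\tau)+\int_\tau^tS(D_1(t-s))v(s)^p\,ds,\\
v(t)&=S(D_2(t-\tau))v(\tau)+\int_\tau^tS(D_2(t-s))u(s)^q\,ds
\end{aligned}
\tag{1}
$$

a.e. in $\mathbb R^N\times(\tau,T)$. It is a *solution with data* $(\mu,\nu)$ if (1) holds a.e. in $Q$ with $\tau=0$ and with the Radon measures $\mu,\nu$ in place of $u(\tau),v(\tau)$. A Radon measure $\mu$ is the *initial trace* of $u$ if

$$
\operatorname*{ess\,lim}_{t\downarrow0}\int u(x,t)\phi(x)\,dx=\int\phi\,d\mu\qquad\text{for all }\phi\in C_c(\mathbb R^N).
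$$

Finally, set

$$
I(z,\sigma)=\int_0^\sigma\left[\frac{\mu(B(z,r))}{r^{N-(N+2)/q}}\right]^q\frac{dr}r .
$$

**Theorem** (Fujishima–Ishige [7]).

**(a)** *Every solution has a unique initial trace $(\mu,\nu)$, and it is a solution with data $(\mu,\nu)$. Conversely, a solution with data $(\mu,\nu)$ has initial trace $(\mu,\nu)$.*

**(b)** *Let $T<\infty$, and let $(u,v)$ be a solution with data $(\mu,\nu)$. For all $z\in\mathbb R^N$ and $0<\sigma\le\sqrt T$,*

$$
\mu(B(z,\sigma))\le C\sigma^{N-2\alpha},\tag{2}
$$

$$
\nu(B(z,\sigma))+I(z,\sigma)\le C\sigma^{N-2\beta}.\tag{3}
$$

*If $\beta=N/2$, then*

$$
\nu(B(z,\sigma))+I(z,\sigma)\le C\left[\log\left(e+\frac{\sqrt T}\sigma\right)\right]^{-\frac1{pq-1}}.\tag{4}
$$

*If $p=q=1+2/N$, then*

$$
\mu(B(z,\sigma))+\nu(B(z,\sigma))\le C\left[\log\left(e+\frac{\sqrt T}\sigma\right)\right]^{-\frac N2}.\tag{5}
$$

This statement contains Theorems 1.1, 1.2 and 1.3 of [7], where the exponents are ordered so that $p\le q$:

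- Part (a), together with (2) and (3), gives Theorems 1.1 and 1.2.
- Estimate (4) gives case (B) of Theorem 1.3, because $q\alpha=\beta+1$, so that $(N+2)/q=2\alpha$ when $\beta=N/2$.
- Estimate (5) is case (C).
- Estimate (3) with $\sigma=\sqrt T$ gives cases (D) and (E). In case (E), $(N+2)/q=N$.

### Earlier work

For the scalar equation, the corresponding results are due to Baras and Pierre [2] and Hisa and Ishige [10]. For the system, the critical curve was found by Escobedo and Herrero [4], and by Fila, Levine and Uda [5] when $D_1\neq D_2$. Matching sufficient conditions for solvability are proved in [8, 9].

The only proof of the full theorem that I know is the original one [7, §§2–7]. It runs three separate infinite iterations of Gaussian lower bounds, one each for (2), (4) and (5), and tracks three recursively defined sequences in each. Further arguments transfer estimates between the two components and extend the range of $\sigma$. The existence of the trace is taken from the argument of [10]. Its identification with the data uses the nonlinear estimates and the Besicovitch covering theorem.

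Two methods that avoid iteration are known for related problems. The first derives an integral inequality for the Gaussian average $\int G(x,t)u(x,t)\,dx$ and compares it with an ODE; see Fujishima, Hisa, Ishige and Laister [6, §3], who build on Laister and Sierżęga [13]. The second uses rescaled test functions [11, 12], and has been applied to lifespan estimates for critical systems [3]. These methods apply Jensen's or Hölder's inequality to the nonlinear term. For $v^p$, that step requires $p\ge1$.

### What is new

The contribution of this paper is the proof. We replace the Gaussian average by an infimum over a truncated paraboloid. A constant lower bound on a ball can be raised to any positive power without changing its shape. We therefore obtain integral inequalities of the same form as in [6] without using convexity (Lemma 2). The resulting functions are automatically finite and monotone, and a single supremum argument (Lemma 3) gives both the power bounds and the logarithmic bounds.

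The proof has no iteration, ODE comparison or covering argument, and it does not distinguish $p<1$ from $p\ge1$. Part (a) is proved as a linear statement, independently of (b). We use only measure theory and elementary properties of $G$.

The ingredients have precedents. Infima are used in place of averages in elliptic Liouville theorems, for example by Armstrong and Sirakov [1]. Lemma 1 is an inhomogeneous form of Widder's representation theorem [14]. Lemma 3 adapts the device, familiar from interior estimates, of weighting a supremum by the distance to the boundary.

## 2. The initial trace

In this section fix $D>0$, and write $P_t=S(Dt)$ and $g_t(x)=G(x,Dt)$.

**Lemma 1.** *Let $u,f\ge0$ be measurable in $Q$, with $u$ finite a.e.*

(i) *Suppose that, for a.e. $\tau\in(0,T)$,*

$$
u(t)=P_{t-\tau}u(\tau)+\int_\tau^tP_{t-s}f(s)\,ds\quad\text{a.e. in }\mathbb R^N\times(\tau,T).\tag{6}
$$

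*Then there is a Radon measure $\mu$ such that*

$$
u(t)=P_t\mu+\int_0^tP_{t-s}f(s)\,ds\quad\text{a.e. in }Q.\tag{7}
$$

(ii) *If (7) holds for a Radon measure $\mu$, then $\mu$ is the initial trace of $u$.*

*Proof.* (i) Choose times $\tau_j\downarrow0$ for which (6) holds. Let $E\subset Q$ be the set of points $(x,t)$ at which $u$ is finite and the identity in (6) holds for every $\tau_j<t$. Its complement is null. For each $(x',t')\in E$,

$$
\int g_{t'-\tau_j}(x'-y)\,u(y,\tau_j)\,dy\le u(x',t')<\infty\qquad\text{whenever }\tau_j<t'.\tag{8}
$$

Hence, after discarding finitely many $j$, the measures $u(y,\tau_j)\,dy$ are uniformly bounded on each compact set. Passing to a subsequence, we may assume that they converge vaguely to a Radon measure $\mu$.

Fix $(x,t)\in E$, and choose $(x',t')\in E$ with $t'>t$. Since $\frac1{t-\tau}-\frac1{t'-\tau}\ge\frac1t-\frac1{t'}>0$, we have

$$
\varepsilon_R:=\sup_{|y|\ge R,\ 0\le\tau\le t/2}\ \frac{g_{t-\tau}(x-y)}{g_{t'-\tau}(x'-y)}\longrightarrow0\qquad(R\to\infty).
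$$

Take $\chi_R\in C_c(\mathbb R^N)$, increasing in $R$, with $0\le\chi_R\le1$ and $\chi_R=1$ on $B(0,R)$. Split the integral $[P_{t-\tau_j}u(\tau_j)](x)$ using $\chi_R$ and $1-\chi_R$. The first part tends to $\int\chi_R(y)g_t(x-y)\,d\mu(y)$, because $g_{t-\tau_j}\to g_t$ uniformly. By (8), the second part is at most $\varepsilon_Ru(x',t')$ for large $j$. Letting $j\to\infty$ and then $R\to\infty$ gives

$$
[P_{t-\tau_j}u(\tau_j)](x)\to [P_t\mu](x).
$$

The time integral in (6) converges monotonically, so (7) holds on $E$.

(ii) It suffices to consider $0\le\phi\in C_c(\mathbb R^N)$. By Tonelli's theorem, for a.e. $t$,

$$
\int u(t)\phi\,dx=\int P_t\phi\,d\mu+\int_0^t\!\!\int (P_{t-s}\phi)\,f(s)\,dy\,ds.\tag{9}
$$

Fix a point $(x',t')$ at which (7) holds and $u$ is finite. Since $\phi$ has compact support, there is $A$ such that $\phi\le A\,g_{t'-t}(x'-\cdot)$ for all $0<t\le t'/2$. The semigroup property gives

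$$
P_{t-s}\phi\le A\,g_{t'-s}(x'-\cdot)\qquad(0\le s<t\le t'/2).
$$

As $[P_{t'}\mu](x')<\infty$, the first term on the right of (9) tends to $\int\phi\,d\mu$ by dominated convergence. The second is at most $A\int_0^t[P_{t'-s}f(s)](x')\,ds$. This tends to $0$ with $t$, because the same integral over $(0,t')$ is finite. ∎

**Proof of part (a).** Apply Lemma 1 to $u$ with $(D,f)=(D_1,v^p)$, and to $v$ with $(D,f)=(D_2,u^q)$. By (i), every solution is a solution with some data. By (ii), the data of a solution are its initial trace. The trace is unique because a Radon measure is determined by its integrals against $C_c(\mathbb R^N)$. ∎

## 3. Reduction to two monotone functions

From now on $(u,v)$ is as in part (b). By translation we may take $z=0$, and we write $B_r=B(0,r)$. The only property of the positive kernel $G$ that we use from here on is

$$
G(x,D_it)\ge c\,t^{-n}\qquad\text{for }|x|\le3\sqrt t,\quad i=1,2.\tag{10}
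$$

Let $\Pi_t=\{(x,s):t<s<T,\ |x|<\sqrt s\}$. For $0<t<T$ define

$$
X(t)=\operatorname*{ess\,inf}_{(x,s)\in\Pi_t}s^nu(x,s),\qquad 
Y(t)=\operatorname*{ess\,inf}_{(x,s)\in\Pi_t}s^nv(x,s).
$$

These functions are nondecreasing because $\Pi_t$ shrinks as $t$ grows. They are finite because $u$ and $v$ are finite a.e.

**Lemma 2.** *For every $0<t<T$,*

$$
X(t)\ge c\,\mu(B_{2\sqrt t})+c\int_0^ts^{n(1-p)}Y(s)^p\,ds,\tag{11}
$$

$$
Y(t)\ge c\,\nu(B_{2\sqrt t})+c\int_0^ts^{n(1-q)}X(s)^q\,ds.\tag{12}
$$

*Proof.* We first show that

$$
\int_{B_{\sqrt s}}G(x-y,D_i(t-s))\,dy\ge c\,(s/t)^n\qquad(0<s<t,\ |x|<\sqrt t).\tag{13}
$$

Put $\theta=\sqrt{s/t}$ and $\delta=\sqrt{1-s/t}$, so that $1-\theta\le\delta$. The ball with centre $(1-\delta)\theta x$ and radius $\delta\sqrt s$ lies in $B_{\sqrt s}$. Each of its points $y$ satisfies

$$
|x-y|\le(1-\theta+2\delta\theta)\sqrt t\le3\delta\sqrt t=3\sqrt{t-s}.
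$$

Its volume is $|B_1|(t-s)^n(s/t)^n$. Thus (10) gives (13).

Next, $s^nv(y,s)\ge Y(s)$ for a.e. $(y,s)\in\Pi_0$. Indeed, outside a null set we have $s^nv(y,s)\ge Y(r)$ for all rational $r\in(0,s)$, and the monotone function $Y$ has at most countably many discontinuities.

In the integral equation for $u$, restrict the initial term to $B_{2\sqrt t}$ and the source term to $\Pi_0$. By (10) and (13), for a.e. $(x,t)\in\Pi_0$,

$$
t^nu(x,t)\ge c\,\mu(B_{2\sqrt t})+c\int_0^ts^n\bigl(s^{-n}Y(s)\bigr)^p\,ds.
$$

The right side is nondecreasing in $t$, so taking essential infima gives (11). The proof of (12) is the same. ∎

## 4. The estimates

**Lemma 3.** *Let $m>1$, $K\ge1$ and $0<a<b$. Let $w:[1,\infty)\to[0,\infty)$ be nondecreasing, with $w(\lambda^2)\le Kw(\lambda)$ for all $\lambda\ge1$. If $F:[a,b]\to[0,\infty)$ is bounded and*

$$
F(t)\ge w(t/s)\,F(s)^m\qquad(a\le s<t\le b),
$$

*then $w(b/a)F(a)^{m-1}\le K^{m/(m-1)}$.*

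*Proof.* Let $M=\sup_{a\le s<b}w(b/s)F(s)^{m-1}$, which is finite. Given $s\in[a,b)$, put $t=\sqrt{sb}$ and $\lambda=t/s=b/t$. Then

$$
M\ge w(\lambda)F(t)^{m-1}\ge\bigl[w(\lambda)F(s)^{m-1}\bigr]^m\ge K^{-m}\bigl[w(b/s)F(s)^{m-1}\bigr]^m.
$$

Taking the supremum over $s$ gives $M\ge K^{-m}M^m$. Hence $M\le K^{m/(m-1)}$. ∎

**Proof of part (b).** Let $0<\sigma\le\sqrt T$, and put $a=\sigma^2/4\le T/4$. By (11), $X(s)\ge c\,\mu(B_{2\sqrt s})$. Inserting this in (12) and substituting $r=2\sqrt s$, we obtain

$$
\mu(B_\sigma)\le CX(a),\qquad \nu(B_\sigma)+I(0,\sigma)\le CY(a).\tag{14}
$$

It remains to bound $X(a)$ and $Y(a)$.

*Eliminating $X$.* Let $0<s<r<T$. In (11) at time $r$, keep only the integral over $[\frac{s+r}2,r]\subset[\frac r2,r]$. Since $Y$ is nondecreasing,

$$
X(r)\ge c\,(r-s)\,r^{n(1-p)}\,Y(s)^p.
$$

Insert this in (12) and use $q+1=\beta(pq-1)$. For $0<s<t<T$ we get

$$
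\begin{aligned}
Y(t)&\ge c\,Y(s)^{pq}\int_s^t(r-s)^q\,r^{-n(pq-1)}\,dr\\
&=c\,Y(s)^{pq}\int_s^t\Bigl(1-\frac sr\Bigr)^q r^{(\beta-n)(pq-1)}\,\frac{dr}r.
\end{aligned}
\tag{15}
$$

*Applying Lemma 3.* Define

$$
\omega(\lambda)=\int_1^\lambda(1-\xi^{-1})^q\,\frac{d\xi}\xi\qquad(\lambda\ge1).
$$

The substitution $\xi=\eta^2$ and the inequality $1-\eta^{-2}\le2(1-\eta^{-1})$ give $\omega(\lambda^2)\le2^{q+1}\omega(\lambda)$. Integrating only over $[\sqrt\lambda,\lambda]$ gives $\omega(\lambda)\ge c\log\lambda$ for $\lambda\ge2$.

Let $2a\le b<T$, and assume that either $b=2a$ or $\beta=n$. In both cases

$$
r^{(\beta-n)(pq-1)}\ge c\,a^{(\beta-n)(pq-1)}\qquad(a\le r\le b).
$$

Also, $Y\le Y(b)<\infty$ on $[a,b]$. By (15), Lemma 3 therefore applies with

$$
F=Y,\qquad m=pq,\qquad w=c\,a^{(\beta-n)(pq-1)}\,\omega,\qquad K=2^{q+1}.
$$

It yields

$$
Y(a)\le C\,a^{n-\beta}\,[\log(b/a)]^{-\frac1{pq-1}}.\tag{16}
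$$

*Proof of (2) and (3).* With $b=2a$, (16) gives $Y(a)\le C\sigma^{N-2\beta}$. We have not ordered $p$ and $q$, so exchanging the two equations gives $X(a)\le C\sigma^{N-2\alpha}$. Now apply (14).

*Proof of (4).* Let $\beta=n$, and take $b=T/2$. Since $4R^4\ge e+R$ for $R\ge1$,

$$
\log\frac ba=\log\frac{2T}{\sigma^2}\ge\frac12\log\left(e+\frac{\sqrt T}\sigma\right).\tag{17}
$$

Estimate (4) follows from (14), (16) and (17).

*Proof of (5).* Let $p=q=1+1/n$, so that $n(1-p)=-1$. Put $Z=X+Y$. Adding (11) and (12), and using $X^p+Y^p\ge(Z/2)^p$, we get

$$
Z(t)\ge c\int_s^tZ(r)^p\,\frac{dr}r\ge c\log(t/s)\,Z(s)^p\qquad(0<s<t<T).
$$

Lemma 3 with $F=Z$, $m=p$, $w=c\log$, $K=2$ and $b=T/2$ gives $Z(a)\le C[\log(b/a)]^{-n}$. Together with (14) and (17), this proves (5). ∎

## 5. Two remarks

**Supersolutions and other kernels.** Sections 3 and 4 use only the inequality "$\ge$" in the integral equations and the lower bound (10). Hence (2)–(5) hold for the data of any a.e. finite nonnegative supersolution. The two heat kernels may also be replaced by any nonnegative Borel kernels satisfying

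$$
\Gamma_i(x,t;y,s)\ge\kappa\,(t-s)^{-N/2}\qquad\text{for }0\le s<t<T,\quad |x-y|\le3\sqrt{t-s},
$$

with $\kappa>0$. The constant $C$ then depends only on $N,p,q,\kappa$. No upper bound, semigroup property or conservation of mass is needed.

**Global nonexistence.** The theorem recovers the nonexistence result of [4, 5], which is Corollary 1.1 of [7]. Suppose that $T=\infty$ and $\beta\ge N/2$. For a.e. $\tau$, a solution restarted at time $\tau$ is a solution with data $(u(\tau),v(\tau))$ on every finite time interval. If $\beta>N/2$, let $\sigma\to\infty$ in (3). If $\beta=N/2$, let the length of the time interval tend to infinity in (4). In either case the left side vanishes for every $\sigma$, so $u(\tau)=v(\tau)=0$ a.e. Thus every global solution is trivial.
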